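# Sinaĭ's condition for Lévy processes without Tauberian theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rivero proved that a real Lévy process satisfies Sinaĭ's condition if and only if the Laplace exponent of its ladder height process is regularly varying. We give a one-page elementary proof. By Fristedt's formula, an increment of the logarithm of the exponent is Sinaĭ's integral evaluated at an exponentially distributed scale. One implication is then bounded convergence. For the other, we replace the exponential variable by the normalised maximum of $n$ exponentials. This maximum is nearly constant, and its law is a finite linear combination of exponential laws. One argument covers the limits at $0$ and at $\infty$ and every index $\beta\in[0,1]$.

## 1. The theorem

Let $\xi$ be a real Lévy process and let $H$ be its ascending ladder height subordinator, which may be killed. The Laplace exponent $\varphi$ of $H$ is defined by
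$$e^{-\varphi(\theta)}=\mathbf E\,e^{-\theta H_1},\qquad \theta>0,$$
where $H=\infty$ after killing. We exclude only the process $\xi\equiv0$, for which $\varphi\equiv0$ and regular variation is undefined. Thus $0<\varphi(\theta)<\infty$.

We start from the formula for $\varphi$ in terms of which the problem is posed in [12]. This is Fristedt's formula ([7]; see also [2, Corollary VI.10]): for a normalising constant $\mathrm k>0$,
$$
\varphi(\theta)=\mathrm k\exp\left\{\int_0^\infty\frac{dt}{t}\int_{[0,\infty)}\big(e^{-t}-e^{-\theta x}\big)\,\mathbf P(\xi_t\in dx)\right\},\qquad\theta>0. \tag{1}
$$

**Theorem** (Rivero [12, Theorem 2]). *For $\beta\in[0,1]$, the following are equivalent.*

**(i)** *The process $\xi$ satisfies Sinaĭ's condition at $\infty$ (resp. at $0$) with index $\beta$. That is, for every $\lambda>1$,*
$$\int_0^\infty \mathbf P(z<\xi_t\le\lambda z)\,\frac{dt}{t}\longrightarrow\beta\log\lambda\qquad\text{as } z\to\infty\ \ (\text{resp. } z\to0+).$$

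**(ii)** *The exponent $\varphi$ varies regularly at $0$ (resp. at $\infty$) with index $\beta$. That is, for every $\lambda>0$,*
$$\varphi(\lambda\theta)/\varphi(\theta)\longrightarrow\lambda^\beta\qquad\text{as }\theta\to0+\ \ (\text{resp. }\theta\to\infty).$$

## 2. Earlier proofs, and what is new

The random walk analogue at infinity is due to Greenwood, Omey and Teugels [10]. The only written proof for Lévy processes that I know is Rivero's. In the arXiv version of [12], whose numbering I follow, it has four stages.

1. An identity of Bertoin and Doney [3] reduces the problem to subordinators.
2. The exponent is factored as $(1+\varphi)\cdot\frac{\varphi}{1+\varphi}$. The logarithm of the first factor is written as a Mellin convolution. That of the second is expressed through the Laplace transform of a harmonic renewal measure.
3. Sinaĭ's integral is split accordingly. The two error terms are controlled by results of Gihman–Skorohod and Fristedt–Pruitt.
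4. The limit at infinity follows from de Haan's Abel–Tauber theorem [4, Theorem 3.9.1]. The limit at zero follows from an Abelian theorem for Mellin convolutions [4, §4.11.1] and a Tauberian theorem of Geluk and de Haan [9, Theorem 2.35].

A shorter route can be assembled from later work, and it is the more demanding comparison. Alili, Jedidi and Rivero [1, Lemma 2] record identity (2) below for subordinators. They also show that $\varphi'/\varphi$ is the Laplace transform of $x\,G(dx)$, with $G$ as in Section 3. One can then argue that
$$
\text{(ii)}\iff \frac{\theta\varphi'(\theta)}{\varphi(\theta)}\to\beta\iff\frac1z\int_{(0,z]}x\,G(dx)\to\beta\iff\text{(i)}.
$$
This requires a monotone density argument, Karamata's Tauberian theorem, and a further argument to remove the weight $x$. Alternatively, one can follow Feller's method [5] and apply the continuity theorem for Laplace transforms to weighted rescalings of $G$. Both routes leave the hard implication to a general theorem.

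**What is new** is the proof in Section 3, which carries out that implication directly by a binomial expansion. Beyond (1), it uses only Jensen's inequality, Tonelli's theorem and bounded convergence. In particular:

- It uses no Abelian or Tauberian theorem and no result on regular variation.
- It avoids the usual tools behind those theorems: the continuity and uniqueness theorems for Laplace transforms, Helly selection, and Weierstrass approximation.
- It needs no reduction to subordinators, no factorisation of $\varphi$, and no case distinctions.

The underlying devices have a history. Testing a measure against polynomials in $e^{-x}$ is Karamata's idea [11]. Reading a Laplace transform as an observation at an exponential time, and sharpening that time by using order statistics, is the idea of Gaver's numerical inversion method [8]. Here only ratios of scales matter, so the maximum is sharp enough. Moreover, the inequality $\varphi(\lambda\theta)\le\lambda\varphi(\theta)$ for $\lambda>1$ gives one uniform bound that serves both implications.

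## 3. Proof of the theorem

Define a measure $G$ on $(0,\infty)$ and, for $0<a<b$, a number $D(a,b)$ by
$$
G(dx)=\int_0^\infty\mathbf P(\xi_t\in dx)\,\frac{dt}{t},\qquad D(a,b)=\log\frac{\varphi(1/a)}{\varphi(1/b)}.
$$
Fix either of the limits $z\to\infty$ and $z\to0+$. All limits in $z$ refer to this choice. In (ii) it suffices to consider $\lambda>1$, by taking reciprocals. With $\theta=1/(\lambda z)$, the two conditions therefore read
$$
\text{(i)}\quad G(z,\lambda z]\to\beta\log\lambda,\qquad\qquad\text{(ii)}\quad D(z,\lambda z)\to\beta\log\lambda,
$$
each for all $\lambda>1$.

### An identity and a bound

Take logarithms in (1) at $\theta=1/a$ and $\theta=1/b$, and subtract. The term $e^{-t}$ and any mass at $x=0$ cancel, leaving
$$
D(a,b)=\int_{(0,\infty)}\big(e^{-x/b}-e^{-x/a}\big)\,G(dx). \tag{2}
$$
For $\lambda>1$, Jensen's inequality gives $\mathbf Ee^{-\lambda\theta H_1}\ge(\mathbf Ee^{-\theta H_1})^\lambda$, that is, $\varphi(\lambda\theta)\le\lambda\varphi(\theta)$. Hence
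$$
D(a,b)\le\log(b/a). \tag{3}
$$
The integrand in (2) is strictly positive and has a finite integral, so $G$ is $\sigma$-finite.

Let $X$ be exponential with mean $1$. The integrand in (2) equals $\mathbf P(aX<x\le bX)$. By Tonelli's theorem,
$$
D(a,b)=\mathbf E\,G(aX,bX]. \tag{4}
$$
The event $\{1\le X\le2\}$ has probability $e^{-1}-e^{-2}>1/5$, and on it $(a,b]\subset(aX/2,\,bX]$. So (4) and (3) give
$$
G(a,b]\le5\,D(a/2,b)\le5\log(2b/a)\qquad\text{for all }0<a<b. \tag{5}
$$

### (i) implies (ii)

By (i), $G(zX,\lambda zX]\to\beta\log\lambda$ almost surely. By (5), these variables are bounded by $5\log(2\lambda)$. Bounded convergence and (4) give $D(z,\lambda z)\to\beta\log\lambda$.

### (ii) implies (i)

For $n\ge2$ let
$$Y=\frac{\max(X_1,\dots,X_n)}{\log n},$$
where the $X_j$ are independent copies of $X$. By the binomial theorem, for $y>0$,
$$
\mathbf P(Y\ge y)=1-(1-n^{-y})^n=\sum_{k=1}^nc_k\,e^{-y/s_k},\qquad c_k=(-1)^{k-1}\binom nk,\quad s_k=\frac1{k\log n}.
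$$
Integrate $\mathbf P(aY<x\le bY)=\mathbf P(Y\ge x/b)-\mathbf P(Y\ge x/a)$ against $G(dx)$. Tonelli's theorem and (2) give
$$
\mathbf E\,G(aY,bY]=\sum_{k=1}^nc_k\,D(as_k,bs_k). \tag{6}
$$
This is a finite sum and $\sum_kc_k=1$. Hence (ii) implies, for fixed $n$ and $0<a<b$, that
$$
\mathbf E\,G(azY,bzY]\longrightarrow\beta\log(b/a). \tag{7}
$$

It remains to replace $Y$ by $1$. Fix $\lambda>1$ and $1<r<\sqrt\lambda$. The event $B=\{Y\notin[1/r,r]\}$ has probability
$$
p_n\le n^{1-r}+\exp\big(-n^{1-1/r}\big), \tag{8}
$$
which tends to $0$ as $n\to\infty$. Consider the intervals
$$
I_-=(rzY,\ \lambda zY/r],\qquad I=(z,\lambda z],\qquad I_+=(zY/r,\ r\lambda zY].
$$
Outside $B$ we have $I_-\subset I\subset I_+$. By (5), both $G(I_-)$ and $G(I)$ are always at most $C=5\log(2\lambda)$. Therefore
$$G(I_-)-C\mathbf 1_B\le G(I)\le G(I_+)+C\mathbf 1_B,$$
and taking expectations gives
$$
\mathbf E\,G(I_-)-Cp_n\ \le\ G(z,\lambda z]\ \le\ \mathbf E\,G(I_+)+Cp_n. \tag{9}
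$$
By (7), $\mathbf E\,G(I_\pm)\to\beta\log\lambda\pm2\beta\log r$. Consequently
$$
\limsup_z\big|G(z,\lambda z]-\beta\log\lambda\big|\le2\beta\log r+Cp_n.
$$
Let $n\to\infty$ and then $r\downarrow1$. This proves (i). $\qquad\blacksquare$

## 4. By-products

Nothing in this section is needed for the theorem. After (2) and (3), the proof never refers to the process again. It therefore applies to any positive function $\varphi$ and measure $G$ satisfying these two relations.

**Killed subordinators.** Let $\sigma$ be a possibly killed subordinator with Laplace exponent $\varphi\not\equiv0$. Put $G(dx)=\int_0^\infty\mathbf P(\sigma_t\in dx)\,dt/t$ on $(0,\infty)$. Then (3) follows from Jensen's inequality as before. Identity (2) is Frullani's integral, as in [1]:
$$
\int\big(e^{-x/b}-e^{-x/a}\big)\,G(dx)=\int_0^\infty\big(e^{-t\varphi(1/b)}-e^{-t\varphi(1/a)}\big)\frac{dt}t=\log\frac{\varphi(1/a)}{\varphi(1/b)}.
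$$
So Section 3 also proves the equivalence for subordinators [12, Theorem 4], without using (1) or any fluctuation theory. All the asymptotic work in Rivero's proof goes into this case. Thus none of that work has been moved into formula (1), whose only role is to identify $\varphi$.

**Random walks.** Let $(Z_m)$ be a real random walk started at $0$, and let $N=\inf\{m\ge1:Z_m>0\}$. Put
$$
\varphi(\theta)=1-\mathbf E\big[e^{-\theta Z_N};N<\infty\big],\qquad G(dx)=\sum_{m\ge1}\frac1m\mathbf P(Z_m\in dx),\quad x>0.
$$
The Spitzer–Baxter identity [6, §XVIII.3] states that $\varphi(\theta)=\exp\{-\int e^{-\theta x}G(dx)\}$, which gives (2). The inequality $1-w^\lambda\le\lambda(1-w)$, valid for $w\in[0,1]$ and $\lambda>1$, gives (3). Hence the walk satisfies Sinaĭ's condition at $\infty$ with index $\beta$ if and only if $\varphi$ varies regularly at $0$ with index $\beta$. This is the Laplace transform form of the theorem of [10].

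**An estimate at a fixed scale.** Let $z>0$, $n\ge2$, $1<r<\sqrt\lambda$ and $\beta\in[0,1]$. Let $\omega$ be the oscillation (supremum minus infimum) of $\log(\theta^{-\beta}\varphi(\theta))$ on the interval
$$\frac{\log n}{r\lambda z}\le\theta\le\frac{rn\log n}{z}.$$
When (6) is applied to $I_\pm$, every argument of $\varphi$ lies in this interval. So each term $D$ is within $\omega$ of $\beta\log(\lambda r^{\pm2})$. Since $\sum_k|c_k|<2^n$, inequalities (8) and (9) give
$$
\big|G(z,\lambda z]-\beta\log\lambda\big|\le2\beta\log r+5\log(2\lambda)\Big(n^{1-r}+e^{-n^{1-1/r}}\Big)+2^n\omega.
$$
This holds without any assumption of regular variation.

## References

[1] L. Alili, W. Jedidi and V. Rivero, On exponential functionals, harmonic potential measures and undershoots of subordinators, arXiv:1310.4955 (2013).

[2] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.

[3] J. Bertoin and R. A. Doney, Cramér's estimate for Lévy processes, *Statist. Probab. Lett.* 21 (1994), 363–365.

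[4] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1989.

[5] W. Feller, On the classical Tauberian theorems, *Arch. Math.* 14 (1963), 317–322.

[6] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[7] B. Fristedt, Sample functions of stochastic processes with stationary, independent increments, in *Advances in Probability and Related Topics*, Vol. 3, Dekker, 1974, 241–396.

[8] D. P. Gaver, Jr., Observing stochastic processes, and approximate transform inversion, *Operations Research* 14 (1966), 444–459.

[9] J. L. Geluk and L. de Haan, *Regular Variation, Extensions and Tauberian Theorems*, CWI Tract 40, Amsterdam, 1987.

[10] P. Greenwood, E. Omey and J. L. Teugels, Harmonic renewal measures, *Z. Wahrsch. Verw. Gebiete* 59 (1982), 391–409.

[11] J. Karamata, Über die Hardy–Littlewoodschen Umkehrungen des Abelschen Stetigkeitssatzes, *Math. Z.* 32 (1930), 319–320.

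[12] V. Rivero, Sinaĭ's condition for real valued Lévy processes, arXiv:math/0505495 (2005). Journal version: *Ann. Inst. H. Poincaré Probab. Statist.* 43 (2007), 299–319.
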